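\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\tM}{\mathrm{M}}
\newcommand{\tO}{\mathrm{O}}
\newcommand{\stO}{\widetilde{\mathrm{O}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Moduli spaces of twisted K3 surfaces]{Components and Kodaira dimension of moduli spaces of twisted K3 surfaces}
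\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the components of the moduli space of polarized twisted K3 surfaces of degree $d$ and order $r$. We show that all of them are of general type when $r\geq 9$, and that with at most eleven exceptions, the same holds when $dr^2>122$.
\end{abstract}

\maketitle

A Brauer class on a K3 surface can be regarded as a level structure, much like a torsion point on an elliptic curve. The corresponding moduli spaces were constructed by Brakkee \cite{Bra}. Her space $\tM_d^r$ parametrizes triples $(S,L,\alpha)$, where $(S,L)$ is a complex polarized K3 surface of degree $d$ and $\alpha\in\Hom(\mathrm{H}^2(S,\Z)_{\mathrm{pr}},\Z/r\Z)$ has order $r$. She proved that it is quasi-projective and has at most $r\cdot\gcd(r,d)$ components. We begin by replacing this bound with a classification.

\begin{maintheorem}[see Thm.~\ref{components}]
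The components $\tM_f$ of $\tM_d^r$ correspond bijectively to the polynomials $f=\frac d2x^2+kx+n$ over $\Z/r\Z$, up to translation of $x$. Their number is
\[r\sum_{e\mid\gcd(r,d)}\frac{\varphi(e)}{e}.\]
\end{maintheorem}

For prime $r$, the coarser classification by the isometry class of $\ker\alpha$ is due to Van Geemen \cite{vG} and to McKinnie, Sawon, Tanimoto and V\'arilly-Alvarado \cite{MSTV}. We also compute the degree of the covering $\widetilde{\tM}_f\to\tM_f$ which is used in \cite{Bra} to define maps to moduli spaces of cubic fourfolds (Corollary~\ref{cover}).

\medskip
Our main result concerns the birational type of the components.

\begin{maintheorem}[see Section~\ref{mainproof}]\label{main}
If $dr^2>122$, then every component of $\tM_d^r$ is of general type, with the possible exception of the following eleven:
\[\begin{array}{c|ccccccc}
(d,r)&(32,2)&(34,2)&(38,2)&(18,3)&(8,4)&(4,6)&(2,8)\\\hline
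(k,n)&(0,1)&(1,1)&(1,1)&(0,2)&(0,1)&(0,3)&(0,4),\ (0,7)\\
&&&&&(0,3)&&(1,1),\ (1,3)
\end{array}\]
If $dr^2\geq 98$, then every component has non-negative Kodaira dimension.

In particular, all components are of general type when $r\geq9$ or $dr^2>162$, and none is uniruled when $r\geq7$.
\end{maintheorem}

For $r=1$, the bound $122$ is that of Gritsenko, Hulek and Sankaran \cite{GHS}. Their theorem, and its analogue for special cubic fourfolds by Tanimoto and V\'arilly-Alvarado \cite{TVA}, apply to $\widetilde{\tM}_f$ when $\ker\alpha$ is the transcendental lattice of a K3 surface or of a cubic fourfold. Ma's finiteness theorem for stable orthogonal groups \cite{Ma13} also concerns the coverings $\widetilde{\tM}_f$, whose degrees are unbounded. For the relation to uniform boundedness of Brauer groups, see the introduction of \cite{BBV}. We do not know whether the eleven listed components are of general type, and we do not classify the components with $dr^2<98$ birationally.

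\medskip
As in Kond\=o's work \cite{Kon} and in \cite{GHS}, we use quasi-pullbacks of the Borcherds form, which are attached to definite lattices of rank seven. Siegel's formula supplies a lattice with few roots outside a short list of cases, which we treat by hand. A single quasi-pullback need not vanish enough along the ramification divisor or the boundary of $\tM_f$. We correct it with fractional powers of two other forms.

\subsection{Notation}
\begin{itemize}
\item We write $d=2m$ and $D=mr^2$.
\item $\Lambda$ is the K3 lattice and $\Lambda_d=\ell^\perp$ for a primitive $\ell\in\Lambda$ of square $d$.
\item For an even lattice $L$, $\Disc L=L^\vee/L$ carries its quadratic form, and $\stO(L)$ is the group of isometries acting trivially on it. The reflection in $v$ is $s_v$.
\item $\mD$ is a component of the period domain of $\Lambda_d$. A superscript $+$ indicates the subgroup preserving $\mD$.
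\item For a positive definite even lattice $K$, $N(K)$ is the number of positive roots, $\rho_K$ is half their sum, and $h(K)$ is the largest Coxeter number of a component of the root system ($0$ if there are no roots). A component of rank $s$ and Coxeter number $h$ contributes $sh/2$ to $N(K)$ and $sh(h+1)/6$ to $2\rho_K^2$. In particular, $2\rho_K^2\geq N(K)$.
\end{itemize}

\section{Components of the moduli space}

\subsection{The polynomial of a twisted K3 surface}
By \cite[\S2.2]{Bra}, the components of $\tM_d^r$ correspond to the $\stO(\Lambda_d)$-orbits of elements $\alpha\in\Hom(\Lambda_d,\Z/r\Z)$ of order $r$. The component of $\alpha$ is Zariski open in the quotient of $\mD$ by the stabilizer of $\alpha$ in $\stO^+(\Lambda_d)$. We identify $\stO(\Lambda_d)$ with the stabilizer of $\ell$ in $\tO(\Lambda)$.

\begin{definition}
A \emph{twisted pair} in an even unimodular lattice $L$ is a pair $(\ell,b)\in L\times L/rL$ with $\ell^2=d$, such that $((\ell,-),(b,-))\colon L\to\Z\times\Z/r\Z$ is surjective. Its \emph{kernel} is the kernel of this map. Its \emph{polynomial} is
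\[f(x)=\tfrac12(x\ell+b)^2=mx^2+kx+n\in(\Z/r\Z)[x],\]
which we abbreviate to $(k,n)$.
\end{definition}

Surjectivity means that $\ell$ is primitive and that $(b,-)$ has order $r$ on $\ell^\perp$.

\begin{lemma}\label{pairs}
If $L$ contains $U^{\oplus3}$, then the polynomial gives a bijection from the set of $\tO(L)$-orbits of twisted pairs to $(\Z/r\Z)^2$.
\end{lemma}
\begin{proof}
We use Eichler's criterion \cite[Prop.~3.3]{GHS09}: if an even lattice $L'$ contains $U^{\oplus 2}$, the $\stO(L')$-orbit of a primitive vector of $L'^\vee$ is determined by its square and its class in $\Disc L'$.

Let $\se_i,\sff_i$ be the standard basis of the $i$-th copy of $U$. We may assume $\ell=\se_1+m\sff_1$. Lift $b$ to a vector of $L$ whose image in $L/\Z\ell=(\ell^\perp)^\vee$ is primitive, and put $k=(\ell,b)$ and $2n=b^2$. The square and the class of this image depend only on $k$ and $n$. Hence the stabilizer of $\ell$ moves $b$ to
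\begin{equation}\label{standard}
k\sff_1+\se_2+n\sff_2.
\end{equation}
Modulo $rL$, this vector depends only on $k$ and $n$ modulo $r$. It gives a twisted pair for all $k,n$.
\end{proof}

\begin{theorem}\label{components}
The components of $\tM_d^r$ correspond to the orbits of polynomials under $f(x)\mapsto f(x+t)$, $t\in\Z/r\Z$. There are $r\sum_{e\mid\gcd(r,d)}\varphi(e)/e$ of them.
\end{theorem}
\begin{proof}
We have $\Hom(\Lambda_d,\Z/r\Z)=\Lambda/(r\Lambda+\Z\ell)$. So $\alpha=(b,-)$ determines $b$ up to adding $t\ell$, and the first claim follows from Lemma~\ref{pairs}. Translation by $t$ is
\[(k,n)\mapsto(k+dt,\ n+t(k+mt)).\]
If $t$ has order $e$, it has no fixed points unless $e\mid d$, in which case it has $r^2/e$. Now apply Burnside's lemma.
\end{proof}

\subsection{Stabilizers and rational maps to $\mC_{d'}$}
Fix a twisted pair $(\ell,b)$ in $\Lambda$ with polynomial $f$, and a lift of $b$ to $\Lambda$. Let $T_f=\ker\alpha$ be its kernel, $\Gamma_f\subset\stO^+(\Lambda_d)$ the stabilizer of $\alpha$, and
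\[\Aut f=\{t\in\Z/r\Z\mid f(x+t)=f(x)\}.\]
This is a cyclic group whose order divides $\gcd(r,d)$.

\begin{proposition}\label{stab}
The rule $g(b)\equiv b+t(g)\ell \bmod r\Lambda$ defines an exact sequence
\[1\to\stO^+(T_f)\to\Gamma_f\xrightarrow{\ t\ }\Aut f\to0.\]
\end{proposition}
\begin{proof}
Surjectivity follows from Lemma~\ref{pairs}; in the normal form \eqref{standard}, one can correct the orientation with the reflection in $\se_3+\sff_3$. The lattice $T_f^\vee$ is generated by the projections of $\Lambda$ and $b/r$. Suppose that $g(b)=b+ry$ with $y\in\Lambda$. Then $y\perp\ell$ and $(b,y)=-ry^2/2$, so $y\in T_f$. For $x\in\Lambda$, we have $(gx-x,b)=(x,g^{-1}b-b)\in r\Z$, so $gx-x\in T_f$. Thus $g\in\stO^+(T_f)$. Conversely, any $g\in\stO^+(T_f)$ lies in $\stO^+(\Lambda_d)$ and satisfies $(gb-b)/r\in T_f$.
\end{proof}

Let $\widetilde{\tM}_f\to\tM_f$ be the covering given by $\stO^+(T_f)$. When $T_f$ is the lattice attached to the Hassett divisor $\mC_{d'}$, where $d'=dr^2$, there is a rational map $\widetilde{\tM}_f\dashrightarrow\mC_{d'}$. It is birational if $d'\equiv2\bmod 6$ \cite[\S4.1]{Bra}. The following shows that this map is often defined on $\tM_f$ itself.

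\begin{corollary}\label{cover}
Unless $d=r=2$, the degree of $\widetilde{\tM}_f\to\tM_f$ is $|\Aut f|$. If $\Disc T_f$ is cyclic, the degree is two when $d\equiv r\equiv2\bmod4$ and $d>2$, and one otherwise.
\end{corollary}
\begin{proof}
For $r>1$, the group $\Gamma_f$ contains $-1$ only when $d=r=2$, and then $t(-1)$ generates $\Aut f$. If $\Disc T_f$ is cyclic, then $\gcd(r,d,k)=1$ by \eqref{T0} below. An element $t\in\Aut f$ satisfies $dt=2kt=0$, so $2t=0$. For $r$ even, $k$ is odd, and $r/2\in\Aut f$ if and only if $mr/2$ is odd.
\end{proof}

\section{Modular forms on $\tM_f$}
From now on we assume $D>16$. We write $T=T_f$ and $G=\pm\Gamma_f\subset\tO^+(T)$.

\subsection{Pluricanonical forms}
A \emph{mirror} is a hyperplane $v^\perp\subset\mD$ with $v^2<0$ and $s_v\in G$. For an isotropic vector $z\in T_\Q$ and $\sigma\in z^\perp/z$, the transvection
\[E_{z,\sigma}(x)=x+(z,x)\sigma-(\sigma,x)z-\tfrac12\sigma^2(z,x)z\]
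acts on the tube domain at $z$ by $Z\mapsto Z+\sigma$. We call it \emph{positive} if $\sigma\neq0$ lies in the closed positive cone. If $F=\sum c(\xi)e^{2\pi i(\xi,Z)}$ is a modular form and $u=E_{z,\sigma}$ is positive, put
\[\ord_uF=\min\{(\xi,\sigma)\mid c(\xi)\neq0\}\geq0.\]

By a \emph{form} we mean a formal product, with non-negative rational exponents, of non-zero holomorphic modular forms for finite index subgroups of $G$. Weights and orders are extended linearly. Let $\mu(F)$ be the least order of $F$ along a mirror, and let $o(F)$ be the infimum of $\ord_uF$ over all positive $u\in G$. The following is the low weight cusp form trick of \cite{GHS}.

\begin{proposition}\label{trick}
Let $F$ be a form with $\mu(F)\geq1$ and $o(F)\geq1$. If its weight is $19$, then $\kappa(\tM_f)\geq0$. If its weight is less than $19$, then $\tM_f$ is of general type.
\end{proposition}
\begin{proof}
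As $-1\in G$ and $\dim\mD\geq9$, the quotient $\mD/G$ has a projective toroidal compactification with canonical singularities, whose local charts are ramified in codimension one only along the mirrors, with index two. See \cite[\S2]{GHS}, \cite[Appendix]{Ma18} and \cite[\S\S7--8]{Ma21}. So for even $j$, a $G$-modular form of weight $19j$ with $\mu\geq j$ and $o\geq j$ defines a $j$-canonical form on a smooth projective model.

Let $a$ be the weight of $F$. Taking a power of $F$ and multiplying its $G$-conjugates, we obtain for all sufficiently divisible $j$ a $G$-modular form of weight $aj$ with $\mu,o\geq j$. If $a<19$, multiply it with the modular forms of weight $(19-a)j$. These form a space whose dimension grows like $j^{19}$.
\end{proof}

\subsection{Complements of $T_f$}
By \eqref{standard}, we have $T\cong E_8(-1)^{\oplus2}\oplus U\oplus T_0$, where $T_0$ has basis $\se_1-m\sff_1-k\sff_2$, $\se_2-n\sff_2$, $r\sff_2$. Half the square on $T_0$ is the form
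\begin{equation}\label{T0}
Q=ryz-mx^2-kxy-ny^2.
\end{equation}
Thus $\Disc T$ has order $2D$ and is generated by three elements.

\begin{definition}
A \emph{complement} of $T$ is a positive definite even lattice $K$ of rank seven, together with an isometry $\Disc T\cong\Disc K$.
\end{definition}

By \cite[Cor.~1.10.2, Cor.~1.9.3]{Nik}, complements exist, and they are isomorphic to $U^{\oplus2}\oplus T_0$ over every $\Z_p$. They can be written down as follows. Let $(\ell',b')$ be a twisted pair in $E_8$ with polynomial $f$ and kernel $K$. We call it a \emph{model} of $f$. By Lemma~\ref{pairs}, an isometry $g$ of $\Lambda\oplus E_8$ sends $(\ell,b)$ to $(\ell',b')$. It maps $T\oplus E_8$ onto $\Lambda\oplus K$, which makes $K$ a complement.

\begin{lemma}\label{A2}
If $K$ is a complement with $N(K)\geq6$, then $h(K)\geq3$.
\end{lemma}
\begin{proof}
Otherwise the positive roots are pairwise orthogonal. Any six of them are independent in $K/2K$: since $K$ is even, a relation would involve four of them, and half their sum would be another root. So the bilinear form on $K/2K$ has rank at most two. Then $\Disc K$ needs at least five generators, a contradiction.
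\end{proof}

We will use Siegel's formula \cite{Sie}, in its version for cosets \cite{Wei}. There are rational weights, with sum one, on the finitely many complements, with the following property. For $\gamma\in\Disc T$ and positive $q\in\gamma^2/2+\Z$, the average number of $x\in K^\vee$ in the class $\gamma$ with $x^2=2q$ is
\begin{equation}\label{siegel}
\frac{(2\pi)^{7/2}q^{5/2}}{\Gamma(7/2)\sqrt{2D}}\prod_p\delta_p=\frac{64\pi^3q^{5/2}}{15\sqrt D}\prod_p\delta_p.
\end{equation}
Here $\delta_p$ is the density at $q$ of the distribution of $x^2/2$ on the $p$-adic coset. Let $\overline N$ be the average of $N(K)$.

\begin{lemma}\label{average}
For $q=3/4$, the average \eqref{siegel} is at least $39/\sqrt D$. Moreover, $\overline N\sqrt D$ is less than $78.2$ if $r$ is a power of two, less than $83.8$ if $r$ has at most one odd prime factor, and less than $90.5$ in general.
\end{lemma}
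\begin{proof}
The density of $U^{\oplus2}$ at $c\in\Z_p$ is $(1-p^{-2})\sum_{i=0}^{v_p(c)}p^{-i}$. Hence $\delta_p\geq1-p^{-2}$, which gives the first claim.

Now let $\gamma=0$ and $q=1$. Let $P$ be the proportion of vectors in $\mathbb F_p^3$ with $Q=1$. If $p$ is odd, Hensel's lemma gives
\begin{equation}\label{density}
\delta_p=1-p^{-2}+P/p.
\end{equation}
We always have $P\leq2/p$. If $p\nmid r$, then $Q$ has rank at least two modulo $p$, and $P\leq p^{-1}+p^{-2}$. So $\delta_p\leq1+p^{-2}$, and $\delta_p\leq1+p^{-3}$ when $p\nmid r$.

For $p=2$, we have $P\in\{0,\frac14,\frac12,\frac34\}$. If $P\neq\frac12$, then $Q$ modulo $2$ is zero or equivalent to a non-degenerate binary form, and \eqref{density} still holds. If $P=\frac12$, the density of $U^{\oplus2}$ gives $\delta_2\leq\frac12\cdot\frac34+\frac12\cdot\frac32$. So $\delta_2\leq\frac98=1+2^{-3}$ in all cases. The three constants are upper bounds for
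\[\frac{32\pi^3}{15}\cdot\frac{\zeta(3)}{\zeta(6)},\qquad\frac{32\pi^3}{15}\cdot\frac{\zeta(3)}{\zeta(6)}\cdot\frac{1+3^{-2}}{1+3^{-3}},\qquad\frac{32\pi^3}{15}\cdot\frac98\prod_{p>2}(1+p^{-2}).\qedhere\]
\end{proof}

\subsection{Vanishing along the mirrors}
A complement gives a primitive embedding of $T$ into the even unimodular lattice $\II_{2,26}$, with $T^\perp=K(-1)$. The Borcherds form $\Phi$ on $\II_{2,26}$ has weight $12$, and its divisor is the reduced union of the hyperplanes orthogonal to roots \cite{Bor}. Dividing $\Phi$ by the linear forms of the positive roots of $K$ and restricting to $\mD$ gives the \emph{quasi-pullback} $\Phi_K$. It is a non-zero modular form of weight $12+N(K)$ for $\stO^+(T)$, with character $\det$ \cite{BKPS}. Its order along $v^\perp$ is the number of pairs of roots $\pm\delta\in\II_{2,26}$ whose projection to $T_\Q$ is a non-zero multiple of $v$.

\begin{lemma}\label{mirrors}
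Let $v^\perp$ be a mirror, with $v$ primitive in $\Lambda_d$. One of the following holds.
\begin{enumerate}
\item[(a)] $v$ is a root of $T$. Then $\Phi_K$ vanishes along $v^\perp$.
\item[(b)] $v^2=-2$, $(v+\ell)/2\in\Lambda$ and $\alpha(v)=r/2$. This can only happen if
\[(\dagger)\qquad m\equiv1\bmod4,\quad r\text{ is even},\quad k\equiv r/2\bmod2.\]
The order of $\Phi_K$ is at least the number of vectors of square $3/2$ in $K^\vee$ in the class of $v/2$.
\item[(c)] $-s_v\in\Gamma_f$. The order of $\Phi_K$ is at least $12-N(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s_v\in\Gamma_f$, then $s_v$ is a reflection of the unimodular lattice $\Lambda$, so $v^2=-2$. Invariance of $\alpha$ means that $(x,v)\alpha(v)=0$ for all $x\in\Lambda_d$. If $\alpha(v)\neq0$, this forces $\alpha(v)=r/2$ and $v/2\in\Lambda_d^\vee$, hence $(v+\ell)/2\in\Lambda$. Computing the square of this vector and its product with $b$ gives $(\dagger)$. Each vector of $K^\vee$ as in (b) glues with $v/2$ to a root.

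Suppose $-s_v\in\Gamma_f$. Then $W=v^\perp\cap\Lambda_d$ is the anti-invariant lattice of an involution of $\Lambda$ with invariant lattice of rank two. So $\Disc W$ is $2$-elementary of order at most four. A positive definite even lattice of rank eight with this discriminant form is $E_8$, $D_8$ or $E_7\oplus A_1$, and each of these contains $A_7$. As $\alpha=-\alpha$ on $W$, the lattice $W\cap T$ has index at most two in $W$. Let $K'(-1)$ be its orthogonal complement in $\II_{2,26}$. Comparing discriminant forms, we see that $K'$ has index at most two in one of the three lattices above. A sublattice of index at most two in $A_7$ has at least $2\binom42=12$ positive roots. The order of $\Phi_K$ along $v^\perp$ is $N(K')-N(K)$.
\end{proof}

\begin{lemma}\label{witness}
Let $K$ be the kernel of a model $(\ell',b')$. Suppose that $r$ is even and that $x\in E_8$ satisfies $x^2=(m+3)/2$, $(x,\ell')=m$ and $(2x-\ell',b')\equiv r/2\bmod r$. Then $\Phi_K$ vanishes along all mirrors of type \textup{(b)}.
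\end{lemma}
\begin{proof}
Let $v$ be as in (b), let $g$ be the isometry attached to the model, and put $x_0=g((v+\ell)/2)$. Then $(x_0,\ell')=(x,\ell')$ and $2(x_0,b')\equiv2(x,b')\bmod r$. Replacing $x$ by $\ell'-x$ changes $(x,b')$ by $r/2$, so we may assume that $x_0-x\in\Lambda\oplus K$. Then $x-\ell'/2\in K^\vee$ is in the class of $v/2$, and its square is $3/2$.
\end{proof}

\subsection{Vanishing at the boundary}
Let $z$ be a primitive isotropic vector of an even lattice $L$. If $E_{z,\sigma}\in\stO(L)$, then $\sigma$ can be represented by a vector of $L$: apply $E_{z,\sigma}$ to some $x\in L^\vee$ with $(x,z)=1$. When $(z,L)=\Z$, the same argument applies to any $E_{z,\sigma}\in\tO(L)$. This is the case for all $z\in\Lambda_{2m}$ when $m$ is square-free, as $\Disc\Lambda_{2m}$ then has no non-zero isotropic element.

The next lemma holds for any even lattice $T$ of signature $(2,19)$ with a complement $K$.

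\begin{lemma}\label{height}
Let $u=E_{z,\sigma}$ be positive, with $z$ primitive in $T$. Then $\ord_u\Phi_K\geq(\sigma^2\rho_K^2)^{1/2}$. If moreover $\sigma\in T$, then $\ord_u\Phi_K\geq h(K)$ when $\sigma^2=0$ or $N(K)\geq4$, and $\ord_u\Phi_K\geq2$ when $N(K)\geq2$.
\end{lemma}
\begin{proof}
We may assume that $K$ has roots. By the denominator formula \cite{Bor}, the Fourier exponents of $\Phi$ at $z$ are positive integral multiples of isotropic vectors $\xi\in z^\perp/z\cong\II_{1,25}$ which are orthogonal to no root. Up to a constant, $\Phi_K$ is the restriction of a derivative of $\Phi$ with constant coefficients. So it suffices to bound $c=(\xi,\sigma)\geq0$ for such $\xi$.

The projection $\xi_1$ of $\xi$ to the span of the roots of $K(-1)$ is a regular integral weight. Hence $(\xi-\xi_1)^2=-\xi_1^2\geq\rho_K^2$. The reverse Cauchy--Schwarz inequality for $\xi-\xi_1$ and $\sigma$ gives the first claim.

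Now let $\sigma\in T$, so that $c\in\Z$. Suppose $\sigma^2=0$. Then $c>0$, since otherwise $\xi$ would be proportional to $\sigma$, and so orthogonal to $K$. For a root $\beta$ of $K(-1)$, all vectors in $\beta+\Z\sigma$ are roots, so $(\xi,\beta)\notin c\Z$. Thus $\xi_1/c$ lies in an open alcove of each component of the root system. The affine simple roots take values at least $1/c$ on it, and the sum of these values, weighted by the marks, is one. Hence $c\geq h(K)$.

If $\sigma^2>0$, then $c^2\geq2\rho_K^2\geq N(K)$. Finally, $2\rho_K^2>(h(K)-1)^2$ when $N(K)\geq4$. For $h(K)\leq3$ this is immediate. Otherwise, use that $sh(h+1)/6>(h-1)^2$ for every irreducible simply laced root system of rank $s\geq3$.
\end{proof}

The group $G$ may contain transvections outside $\stO(T)$. Case (ii) below is that of irregular cusps in the sense of \cite{Ma21}.

\begin{lemma}\label{boundary}
Let $u\in G$ be a positive transvection.
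\begin{enumerate}
\item[(i)] Suppose $u\in\Gamma_f$, and let $e\mid\gcd(r,d)$ be the order of $t(u)$. Then the bounds of Lemma~\ref{height} for $\sigma\in T$ apply to $e\ord_u\Phi_K$. Moreover, either $e^2\mid m$ and $\ord_u\Phi_K\geq h(K)/e$, or
\[\ord_u\Phi_K\geq\tfrac1e\big(2\rho_K^2\gcd(e^2,m)\big)^{1/2}\geq(\rho_K^2/e)^{1/2}.\]
\item[(ii)] If $u\notin\Gamma_f$, then $m=4$, $r\in\{4,8\}$ and $\ord_u\Phi_K\geq\frac2r N(K)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Proposition~\ref{stab}, $u=E_{z,\sigma/e}$ with $z$ primitive in $T$ and $\sigma\in T$. Write $(z,b)=rc$ and $t(u)=rt'/e$, with $t'$ prime to $e$. The vector $(ub-b-t(u)\ell)/r\in\Lambda$ equals $(c\sigma-t'\ell)/e$ modulo $\Q z$. Its square is even, so
\[c^2\sigma^2/2+t'^2m\equiv0\bmod e^2.\]
In particular, $\sigma^2=0$ implies $e^2\mid m$. Write $z=sz_0$ with $z_0$ primitive in $\Lambda_d$. Then $s$ is the order of $\alpha(z_0)=rc/s$, so $\gcd(c,s)=1$. Since $u=E_{z_0,s\sigma/e}$ lies in $\stO(\Lambda_d)$, we also have $e^2\mid s^2\sigma^2/2$. It follows that $\gcd(e^2,m)$ divides $\sigma^2/2$. Now apply Lemma~\ref{height}, and note that $2\gcd(e^2,m)\geq e$.

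(ii) Here $u$ acts as $-1$ on $\alpha$ and on $\Disc\Lambda_d$. As $(u-1)^3=0$, both $r$ and $d$ divide $8$. Write $u=E_{z_0,\sigma}$ with $z_0$ primitive in $\Lambda_d$. Then $2\alpha(z_0)=0$, and
\[(u-1)^2x=-\sigma^2(x,z_0)z_0,\qquad\alpha\circ(u-1)^2=4\alpha.\]
If $m\leq2$, we can take $\sigma\in\Lambda_d$. Then $\sigma^2$ is even and $4\alpha=0$, and also $u\in\stO(\Lambda_d)$, so $m=1$. This contradicts $D>16$. Hence $m=4$ and $r\in\{4,8\}$.

As $(u-1)^2$ acts as $4$ on $\Disc\Lambda_8\cong\Z/8\Z$, the number $2\sigma^2$ is an odd integer and $z_0/2\in\Lambda_8^\vee$. Isotropic elements of $\Disc\Lambda_8$ have order at most two, so $(z_0,\Lambda_8)=2\Z$. For $r=4$, the displayed equations now give $z_0\in T$. For $r=8$, we have $2z_0\in T$. Since $\sigma^2\geq\frac12$ and $E_{z_0,\sigma}=E_{2z_0,\sigma/2}$, the bound follows from Lemma~\ref{height}.
\end{proof}

\section{The Kodaira dimension of $\tM_f$}

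\subsection{A criterion for general type}
We first show that a lack of vanishing at the boundary can be compensated by a low weight.

\begin{lemma}\label{correct}
Let $F$ be a form of weight $12+N$ with $\mu(F)\geq1$. If $0\leq N<7$ and $N<\frac72(1+o(F))$, then $\tM_f$ is of general type.
\end{lemma}
\begin{proof}
Let $m_0$ be the square-free part of $m$. Then $\Lambda_d\subset\Lambda_{2m_0}$ and $G\subset\pm\stO^+(\Lambda_{2m_0})$. By the four squares theorem, $E_8$ contains a primitive vector $(1,a_1,a_2,a_3,a_4,0,0,0)$ of square $2m_0$. Its orthogonal complement $K_0$ contains $A_3$ and is a complement of $\Lambda_{2m_0}$. Let $\Phi_0$ be the corresponding quasi-pullback and $h_0=h(K_0)\geq4$.

The weight of $\Phi_0$ is at most $12+\frac72h_0$, and $o(\Phi_0)\geq h_0$ by Lemma~\ref{height}. We also have $\mu(\Phi_0)\geq1$. This is clear for types (a) and (b). For type (c), the lattice $K'$ in the proof of Lemma~\ref{mirrors} is now $E_8$, $D_8$ or $E_7\oplus A_1$, so it has a root outside $K_0$.

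We apply Proposition~\ref{trick} to $F^{1-\tau}\Phi_0^\tau$. If $o(F)\geq1$, take $\tau=0$. If $N<\frac72$, take $\tau=1/h_0$. Otherwise, choose a rational $c\leq o(F)<1$ with $N<\frac72(1+c)$, and take $\tau=(1-c)/(h_0-c)$. Then $(1-\tau)c+\tau h_0=1$, and the weight is at most
\[12+N+\tfrac72\tau(h_0-1)\leq12+N+\tfrac72(1-c)<19.\qedhere\]
\end{proof}

\begin{proposition}\label{criterion}
Suppose that $T_f$ has a complement with at most six positive roots. If $(\dagger)$ holds, suppose also that $62\leq D\leq324$. Then $\tM_f$ is of general type.
\end{proposition}
\begin{proof}
Choose a complement $K$ for which $N=N(K)$ is minimal, so $N\leq\overline N$.

First assume that $(\dagger)$ fails. Then $\mu(\Phi_K)\geq1$ by Lemma~\ref{mirrors}. By Lemma~\ref{correct}, we need $o(\Phi_K)>(2N-7)/7$, which is automatic for $N\leq3$. For larger $N$, Lemma~\ref{average} bounds $D$. This bounds the number $e$ of Lemma~\ref{boundary}(i), because $e^3\leq2D$, and $e^3\leq D$ for odd $e$. If $e^2\mid m$, then $e^4\leq D$, so $e\leq4$. Using Lemma~\ref{A2}, we obtain:
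\[\begin{array}{c|cccc|cc}
N&D\leq&e\leq&h(K)\geq&2\rho_K^2\geq&\ord_u\Phi_K\geq&(2N-7)/7\\\hline
4&511&10&2&4&\min(1/2,\sqrt{1/5})&1/7\\
5&327&8&2&5&\min(1/2,\sqrt{5/16})&3/7\\
6&227&6&3&7&\min(3/4,\sqrt{7/12})&5/7
\end{array}\]
In case (ii) of Lemma~\ref{boundary}, either $r=4$ and $\ord_u\Phi_K\geq1$, or $r=8$. In the latter case $\overline N<5$, so $N=4$ and $\ord_u\Phi_K\geq\frac12$. So the required inequality always holds.

\medskip
Next, assume $(\dagger)$. Then $r\leq18$ has at most one odd prime factor, and $\gcd(r,d)=2$ unless $(m,r)=(9,6)$. We claim that
\begin{equation}\label{fivethirds}
N-\tfrac72o(\Phi_K)\leq\tfrac53.
\end{equation}
We may assume $N\geq2$. If $\gcd(r,d)=2$, Lemma~\ref{boundary} gives $o(\Phi_K)\geq1$, and $o(\Phi_K)\geq\frac32$ when $N=6$. If $(m,r)=(9,6)$, then $N\leq\overline N<5$. Lemma~\ref{boundary} gives the lower bounds $2/3$ for $e\leq3$ and $\sqrt{18}/6$ for $e=6$, so $o(\Phi_K)\geq\frac23$. This proves \eqref{fivethirds}.

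Let $\Psi$ be the product of the quasi-pullbacks of all complements, with Siegel's weights as exponents. By Lemma~\ref{average}, its weight is at most $12+84/\sqrt D$, and it has order at least $39/\sqrt D$ along mirrors of type (b). Put
\[F=\Phi_K^{1-\tau}\Psi^\tau,\]
where $\tau$ is the rational number $1/\mu_b$, and $\mu_b$ is chosen with $39/\sqrt D\leq\mu_b<5$ and at most the least order of $\Psi$ along these mirrors. This is possible since that order is rational and $39/\sqrt{62}<5$. Then $\frac15<\tau\leq\sqrt D/39<\frac12$, and Lemma~\ref{mirrors} gives $\mu(F)\geq1$. The weight of $F$ is $12+N'$, where
\[N'\leq\tfrac45\cdot6+\tfrac{84}{39}<7,\qquad N'-\tfrac72o(F)\leq\tfrac45\cdot\tfrac53+\tfrac{84}{39}<\tfrac72.\]
We conclude by Lemma~\ref{correct}.
\end{proof}

\begin{remark}
The form $\Psi$ is the Borcherds product of an Eisenstein series divided by $\Delta$. Such quotients are also used in the study of cones of Noether--Lefschetz divisors, see \cite{BBFW}.
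\end{remark}

\subsection{Existence of complements with few roots}
Multiplying $\alpha$ by a unit $a$ replaces $(k,n)$ by $(ak,a^2n)$, and changes neither $T_f$ nor $\Gamma_f$. We call two polynomials \emph{similar} if they are related by this operation and a translation. Similarity can be tested at each prime power dividing $r$. At a prime power coprime to $d$, it is detected by
\[\nu=4mn-k^2\]
up to squares of units. Modulo $2$, the classes are $(m,0)$, $(m,1)$ and $(m+1,1)$.

\begin{proposition}\label{few}
Let $r\geq2$ and $D\geq49$. Then $T_f$ has a complement with $N(K)\leq6$, or $f$ has a model with $N(K)=7$ and is one of the following:
\begin{itemize}
\item one of the eleven polynomials in Theorem~\ref{main};
\item a polynomial with $(m,r)=(13,2)$, $(14,2)$, $(15,2)$, $(6,3)$, $(2,5)$ or $(1,7)$.
\end{itemize}
\end{proposition}

By Lemma~\ref{average}, we have $\overline N<7$ when $D\geq168$. For $D<168$, the number $r$ has at most one odd prime factor. Then $\overline N<7$ when $D\geq144$, and also when $D\geq125$ and $r$ is a power of two. This leaves the following cases.
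\[\begin{array}{c|ccccccc}
r&2&3&4&5&6&7&8,\dots,11\\\hline
m&13,\dots,31&6,\dots,15&4,\dots,7&2,\dots,5&2,3&1,2&1
\end{array}\]

We now write models as $(\ell,b)$. In each of them, one vector is a fixed primitive vector of $E_8$. If this is $\ell$, some root orthogonal to $\ell$ has product $1$ with $b$. If it is $b$, some root has product $0$ modulo $r$ with $b$ and product $1$ with $\ell$. So all of them are twisted pairs.

We use Bourbaki's numbering of fundamental weights and abbreviate, for instance, $\omega_4+2\omega_7$ to $\omega_{477}$. For a dominant weight $\lambda$, let $\theta$ be its product with the highest root, and let $N$ be the number of positive roots orthogonal to it. Coordinate vectors are written as strings of digits, with $\bar a=-a$. Unless stated otherwise, they refer to the standard coordinates of $E_8\supset D_8$. In a half-integral vector, the sign of the last entry is to be chosen so that the vector lies in $E_8$.

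\subsubsection{Proof of Proposition~\ref{few}, the case $m=1$}
We use the following weights of $E_7$.
{\small
\[\begin{array}{c|ccccccccccc}
\lambda&\omega_{47}&\omega_{126}&\omega_{35}&\omega_{237}&\omega_{46}&\omega_{477}&\omega_{147}&\omega_{125}&\omega_{156}&\omega_{1267}&\omega_{236}\\\hline
2\lambda^2&39&47&51&52&56&60&63&64&67&68&71\\
\theta&5&6&6&6&6&6&7&7&7&7&7\\
N&7&7&7&7&6&7&5&6&7&6&5
\end{array}\]
\[\begin{array}{c|cccccccccc}
\lambda&\omega_{357}&\omega_{247}&\omega_{1237}&\omega_{1367}&\omega_{146}&\omega_{1477}&\omega_{347}&\omega_{12677}&\omega_{2367}&\omega_{12267}\\\hline
2\lambda^2&72&76&80&83&84&88&91&95&96&115\\
\theta&7&7&8&8&8&8&8&8&8&9\\
N&5&6&6&6&4&5&5&6&4&6
\end{array}\]}%
Let $\ell$ be a root and let $b$ project to $\lambda\in(\ell^\perp)^\vee=E_7^\vee$. Then $\nu=2\lambda^2$, and $N(K)=N$ if $\theta<r$. The following values of $\nu$ cover all similarity classes:
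\[\begin{array}{ll}
r=7:\ 56,39,47;&r=9:\ 63,64,56,84,96;\\
r=11:\ 88,56,63;\qquad&r=10:\ 80,56,68;\ 95,71,63;\ 115,91,83.
\end{array}\]
For $r=8$, the classes $(0,n)$ with $n=0,\dots,7$ are given by $\nu=64,68,72,76,80,84,56,60$. For $\nu=80$ and $84$, the highest root raises the count to $7$ and $5$. The remaining classes are $(1,0)\sim(1,2)$ and $(1,1)\sim(1,3)$, given by $\nu=63$ and $51$.

\subsubsection{The case $r=2$}
Let $b$ be a root and $\ell=\lambda+\frac k2b$, with $\lambda$ as above, $k>0$ and $k\equiv2\lambda^2\bmod2$. This is a model of $(k,1)$ with $4m=2\lambda^2+k^2$ and $N(K)=N$.

For odd $k$, the values $2\lambda^2=63,71,83,91,95,115$ cover $m=16,18$ and $20\leq m\leq31$, with $N\leq6$. The values $51,47,51,67,51$ cover $m=13,14,15,17,19$, with $N=7$.

For even $k$, the values $56,64,68,72,76,80,88$ cover $m=15$ and $17\leq m\leq31$, with $N\leq6$. The values $52$ and $60$ cover $m=14$ and $16$, with $N=7$. For $m=13$, take instead $b=20000000$, so that the roots of $K$ are those of $D_8$ orthogonal to $\ell$. Then $\ell=33211110$ gives $N(K)=7$.

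It remains to treat the class $(m,0)$. By \eqref{density}, $\delta_2$ is $3/4$ for even $m$ and $7/8$ for odd $m$. So the constant $78.2$ can be multiplied by $2/3$ or $7/9$. This gives $\overline N<7$ unless $m=13,15,17$. In these cases, we take $b=20000000$ and
\[\ell=\tfrac12(75333111),\quad\tfrac12(75533111),\quad\tfrac12(75553111),\]
for which $N(K)=6,5,6$.

\subsubsection{The case $m=3$}
Here $\ell^\perp=E_6\oplus A_1$. We use the following weights of $E_6$.
\[\begin{array}{c|cccccc}
\lambda&\omega_{126}&\omega_{35}&\omega_{24}&\omega_{123}&\omega_{14}&\omega_{136}\\\hline
\lambda^2&10&12&14&16&34/3&40/3\\
\theta&4&4&5&5&4&4\\
N&6&5&6&6&5&6
\end{array}\]
Let $b$ project to $(\lambda,j\omega)$, where $\omega$ is the fundamental weight of $A_1$ and $0<j<r$. Then $\nu=6\lambda^2+3j^2$, and $N(K)=N$ if $\theta<r$.

For $r=5$, take $(\lambda,j)=(\omega_{35},1),(\omega_{35},2),(\omega_{126},1)$, with $\nu=75,84,63$. For $r=6$, the first four weights and $j=1,2,3$ give $(k,n)=(3j,\lambda^2/2+j^2)$, which covers all classes with $3\mid k$. The other classes are $(1,6)$, $(1,7)$ and $(2,7)$. They are given by $(\omega_{14},1)$, $(\omega_{136},1)$ and $(\omega_{14},2)$.

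\subsubsection{The case $r=3$}
The classes are $(0,1)$, $(0,2)$ and $(1,m)$, and also $(0,0)$ if $3\mid m$. In the latter case, all polynomials with $k\neq0$ are similar. The table lists $\ell$, followed by $N(K)$.

For strings of length eight, we take $b=20000000$. Then $(k,n)=(2\ell_1,2)$, and we count the roots of $D_7$ orthogonal to $\ell$. Strings of length nine refer to the description $E_8=\{x\in\Z^9: 3\mid\sum x_i\}/\Z(1,\dots,1)$, with $x^2=\sum x_i^2-\frac19(\sum x_i)^2$, and we take $b=300000000$. Then $(k,n)=(-\frac13\sum\ell_i,1)$, and $N(K)$ is the number of pairs of equal entries of $\ell$.
\[\begin{array}{c|lc|lc|lc}
m&(0,1)&&(0,2)&&(1,m)&\\\hline
6&211000\bar1\bar1\bar2&5&0|2211110&7&1|2211100&6\\
7&21110\bar1\bar1\bar1\bar2&6&0|2221100&6&2211000\bar1\bar2&5\\
8&211100\bar1\bar2\bar2&5&0|3211100&5&1|2221110&6\\
9&221000\bar1\bar2\bar2&5&0|2222110&7&1|3211110&6\\
10&22110\bar1\bar1\bar2\bar2&4&0|3221110&4&321100\bar1\bar1\bar2&3\\
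11&311000\bar1\bar1\bar3&5&0|3222100&5&1|3311100&6\\
12&31110\bar1\bar1\bar1\bar3&6&0|3321100&4&1|3222110&4\\
13&22210\bar1\bar2\bar2\bar2&6&0|4221100&4&322100\bar1\bar2\bar2&3\\
14&321000\bar1\bar2\bar3&3&0|3322110&3&1|3322100&4\\
15&32110\bar1\bar1\bar2\bar3&2&0|4222110&4&1|3322111&5
\end{array}\]
For the class $(0,0)$, take $b^2=6$. The roots whose product with $b$ is divisible by $3$ form $E_6\oplus A_2$. Let $\ell=\lambda+j\rho_{A_2}$, so that $m=\lambda^2/2+j^2$. The choices $(\omega_{126},1)$, $(\omega_{126},2)$, $(\omega_{123},2)$, $(\omega_{35},3)$ give $m=6,9,12,15$, with $N(K)\leq6$.

\subsubsection{The remaining cases}
For $(m,r)=(7,4)$, formula \eqref{density} gives $\delta_3=26/27$. Hence $\overline N\leq78.2\cdot\frac{26}{28}/\sqrt{112}<7$.

For $m=2,5,6$, we take $\ell=2|0000000$, $31|000000$ and $222|00000$. The roots of $\ell^\perp$ form $D_7$, $D_6$ and $A_2\oplus D_5$, in the evident coordinates. For $m=4$, we have $\ell^\perp=A_7$, and we describe $b$ by its projection $a\in A_7^\vee=\Z^8/\Z(1,\dots,1)$. With $s=\sum a_i$, we can then take $k=3s$ and $2n=s^2+\sum a_i^2$.

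The classes for $r=4$ are as follows. If $m$ is even, there are four with $k\equiv m$; two with $k\equiv m+2$, distinguished by the parity of $n$; and one with $k$ odd. If $m=5$, there are the four classes $(0,n)\sim(2,n+1)$, and two with $k$ odd, distinguished by the parity of $n$. For $m=r=5$, the classes are $(0,0)$, $(0,\pm1)$, $(0,\pm2)$ and $k\neq0$. Each entry below consists of $b$, $(k,n)$ and $N(K)$.
{\small
\[\renewcommand{\arraystretch}{1.15}\begin{array}{c|lll}
(m,r)&&&\\\hline
(2,5)&1|2221110,\ (2,8),\ 6&1|2211100,\ (2,6),\ 6&0|2211110,\ (0,6),\ 7\\\hline
(2,6)&1|2221110,\ (2,8),\ 6&1|2211100,\ (2,6),\ 6&0|3211100,\ (0,8),\ 5\\
&0|2221100,\ (0,7),\ 6&0|2222110,\ (0,9),\ 7&0|3222100,\ (0,11),\ 5\\
&\frac12(1|5333111),\ (1,7),\ 6&\frac12(1|5533111),\ (1,9),\ 5&\frac12(1|5553111),\ (1,11),\ 6\\\hline
(2,7)&0|2221100,\ (0,7),\ 6&1|2211100,\ (2,6),\ 6&0|3221110,\ (0,10),\ 4\\\hline
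(4,4)&000111\bar12,\ (12,12),\ 6&00001\bar122,\ (12,13),\ 7&0011\bar1\bar122,\ (12,14),\ 4\\
&00011222,\ (24,39),\ 7&00011\bar1\bar12,\ (6,6),\ 5&0001\bar1222,\ (18,25),\ 6\\
&00011\bar122,\ (15,18),\ 5&&\\\hline
(4,5)&0011\bar1\bar12\bar2,\ (0,6),\ 3&000112\bar2\bar2,\ (0,7),\ 5&11\bar1\bar122\bar2\bar2,\ (0,10),\ 4\\\hline
(5,4)&00|011112,\ (0,4),\ 6&00|001122,\ (0,5),\ 5&02|001122,\ (2,7),\ 5\\
&\frac12(11|111333),\ (2,4),\ 6&01|001112,\ (1,4),\ 5&\frac12(13|111333),\ (3,5),\ 6\\\hline
(5,5)&00|011112,\ (0,4),\ 6&00|001122,\ (0,5),\ 4&00|011222,\ (0,7),\ 4\\
&01|001112,\ (1,4),\ 5&&\\\hline
(6,4)&001|01112,\ (2,4),\ 4&001|00122,\ (2,5),\ 5&012|01112,\ (6,6),\ 3\\
&012|00122,\ (6,7),\ 4&011|00112,\ (4,4),\ 4&002|00112,\ (4,5),\ 4\\
&\frac12(113|11133),\ (5,4),\ 5&&
\end{array}\]}%
The classes with $D>61$ for which we have used $N(K)=7$ make up exactly the eleven components of Theorem~\ref{main}. This proves Proposition~\ref{few}.\qed

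\subsection{Proof of Theorem~\ref{main}}\label{mainproof}
For $r=1$, the space $\tM_d$ is of general type when $m>61$ and has non-negative Kodaira dimension when $m\geq48$ \cite{GHS}. We proceed by induction on $r$.

Suppose that $D\geq62$ and that $f$ is not one of the eleven exceptions. By Propositions~\ref{criterion} and~\ref{few}, $\tM_f$ is of general type unless $(\dagger)$ holds and $D>324$. In that case $r$ is even, and reducing $\alpha$ modulo $r/2$ gives a finite map from $\tM_f$ onto a component of $\tM_d^{r/2}$. As $d(r/2)^2>162$, this component is of general type, and hence so is $\tM_f$.

\medskip
It remains to show that $\kappa(\tM_f)\geq0$ in the other cases with $D\geq49$. Those not covered by Proposition~\ref{criterion} are the classes for which we gave a model with $N(K)=7$, and the class $(1,0)$ for $(m,r)=(13,2)$, whose model has $N(K)=6$. We apply Proposition~\ref{trick} to $\Phi_K$.

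We have $h(K)\geq3$ by Lemma~\ref{A2}, and $\gcd(r,d)\leq3$ unless $m=r=4$. In the latter case, Lemma~\ref{boundary} gives $\ord_u\Phi_K\geq\sqrt7/2$ both for $e=4$ and in case (ii). So $o(\Phi_K)\geq1$ throughout.

By Lemma~\ref{mirrors}, $\mu(\Phi_K)\geq1$ unless $(\dagger)$ holds. Five of the models satisfy $(\dagger)$, and for these, Lemma~\ref{witness} applies with the following vectors. Here $\beta_1$ is the first simple root of $E_7$.
\[\begin{array}{c|c|c}
(m,r)&\text{model}&x\\\hline
(13,2)&\ell=\frac12(75333111)&21110100\\
(13,2)&\lambda=\omega_{35}&\omega_5-b/2\\
(17,2)&\lambda=\omega_{156}&\omega_1+\omega_6-\beta_1\\
(1,8)&\lambda=\omega_{477}\text{ or }\omega_{1237}&\omega_7+\ell/2
\end{array}\]
This completes the proof.\qed

\subsection{Examples}
Some components are of general type well below the bound of Theorem~\ref{main}. For $d=20$ and $r=2$, the pair $\ell=32211100$, $b=20000000$ is a model of $(0,0)$ with $N(K)=6$. By Proposition~\ref{criterion}, this component of $\tM_{20}^2$ is of general type. The same holds for the component of $\tM_2^7$ with $f=x^2$.

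On the other hand, by \cite[\S4.1]{Bra} and Corollary~\ref{cover}, a component of $\tM_2^4$ is birational to $\mC_{32}$, which is unirational \cite{Nue}. So the least $r_0$ such that all components with $r\geq r_0$ are of general type satisfies $5\leq r_0\leq9$.

\begin{remark}
The components $(1,1)$ and $(1,3)$ of $\tM_2^8$ are birational to $\mC_{128}$. Lowering the bound to $r\geq8$ would therefore require showing that $\mC_{128}$ is of general type, which is one of the cases left open in \cite{TVA}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBFW} I.~Barros, P.~Beri, L.~Flapan, B.~Williams, \emph{Cones of Noether--Lefschetz divisors and moduli spaces of hyperk\"ahler manifolds}, arXiv:2407.07622.
\bibitem{Bor} R.~Borcherds, \emph{Automorphic forms on $\mathrm{O}_{s+2,2}(\mathbb R)$ and infinite products}, Invent. Math. 120 (1995).
\bibitem{BKPS} R.~Borcherds, L.~Katzarkov, T.~Pantev, N.~Shepherd-Barron, \emph{Families of K3 surfaces}, J. Algebraic Geom. 7 (1998).
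\bibitem{BBV} D.~Bragg, E.~Brakkee, A.~V\'arilly-Alvarado, \emph{Moduli of lattice-polarized K3 surfaces and boundedness of Brauer groups}, arXiv:2510.11477.
\bibitem{Bra} E.~Brakkee, \emph{Moduli spaces of twisted K3 surfaces and cubic fourfolds}, arXiv:1910.03465.
\bibitem{vG} B.~van Geemen, \emph{Some remarks on Brauer groups of K3 surfaces}, Adv. Math. 197 (2005).
\bibitem{GHS} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. 169 (2007).
\bibitem{GHS09} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).
\bibitem{Kon} S.~Kond\=o, \emph{On the Kodaira dimension of the moduli space of K3 surfaces II}, Compositio Math. 116 (1999).
\bibitem{Ma13} S.~Ma, \emph{Finiteness of stable orthogonal modular varieties of non-general type}, preprint (2013).
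\bibitem{Ma18} S.~Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. 212 (2018).
\bibitem{Ma21} S.~Ma, \emph{Irregular cusps of orthogonal modular varieties}, arXiv:2101.02950.
\bibitem{MSTV} K.~McKinnie, J.~Sawon, S.~Tanimoto, A.~V\'arilly-Alvarado, \emph{Brauer groups on K3 surfaces and arithmetic applications}, arXiv:1404.5460.
\bibitem{Nik} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem{Nue} H.~Nuer, \emph{Unirationality of moduli spaces of special cubic fourfolds and K3 surfaces}, Algebr. Geom. 4 (2017).
\bibitem{Sie} C.~L.~Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. 36 (1935).
\bibitem{TVA} S.~Tanimoto, A.~V\'arilly-Alvarado, \emph{Kodaira dimension of moduli of special cubic fourfolds}, J. Reine Angew. Math. 752 (2019).
\bibitem{Wei} A.~Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. 113 (1965).
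\end{thebibliography}

\end{document}
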